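\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,bm,slashed}
\usepackage[margin=1.1in]{geometry}
\renewcommand{\thefootnote}{\alph{footnote}}
\newcommand{\Lb}{\bar{\Lambda}}
\newcommand{\M}{{\cal M}}
\newcommand{\G}{{\cal G}}
\newcommand{\kT}{\bm{k}_T}
\newcommand{\zT}{\bm{z}_T}

\begin{document}

\begin{center}
{\bf TRANSVERSE STRUCTURE OF THE $B$ MESONS\\
BEYOND THE WANDZURA-WILCZEK APPROXIMATION:\\
EXACT SOLUTION, MASS GAP AND EXPONENTIAL DAMPING}\\[10pt]
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{quote}\small
We solve the equations of motion for the two quark-antiquark light-cone
wavefunctions of the $B$ mesons in the heavy-quark limit at arbitrary
transverse separation $\zT$, keeping all quark-antiquark-gluon terms and the
light-quark mass. We then express the same wavefunctions as sums over
Isgur-Wise functions. It follows that the virtuality of the light degrees of
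freedom has a gap, $k^2\ge\Lb^2$, so that the Wandzura-Wilczek part is
cancelled exactly by the gluonic part. At large $|\zT|$, the Laplace
transforms in the longitudinal momentum are fixed by $e^{-\Lb|\zT|}$ and the
elastic Isgur-Wise function, with an explicit bound on the remainder. If this
function has no anomalous threshold, the damping is exponential at fixed
longitudinal momentum as well, and the slow damping of the valence
approximation does not survive.
\end{quote}

\vspace{8pt}
\noindent
Factorization formulae for exclusive $B$ decays \cite{bbns,kls} need as input
the amplitude for finding the light antiquark at a distance $z$ from the heavy
quark. On the light-cone this is the distribution amplitude of Heavy Quark
Effective Theory (HQET) \cite{gn}. Its dependence on $z^2$ describes the
transverse momentum. It enters the power corrections, and separations
$z^2\sim1/\Lambda_{\rm QCD}^2$ still limit the accuracy of the predictions
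\cite{bbbjt}.

Kawamura, Kodaira, Qiao and Tanaka solved the equations of motion on the
light-cone \cite{kkqt}, and then for all $z^2$ in the Wandzura-Wilczek (WW)
approximation, which drops the quark-antiquark-gluon operators \cite{ww}. They
found the transverse profile $J_0(|\zT|\sqrt{\omega(2\Lb-\omega)})$, where
$\omega$ is the longitudinal momentum and $\Lb=M-m_b$. This profile does not
factorize and falls only as $|\zT|^{-1/2}$, and they expected both properties
to persist when the higher Fock states are included. Huang, Qiao and Wu
\cite{hqw} wrote down the equations with three-particle terms for $z^2\ne0$.
They solved them approximately, under three assumptions on the wavefunctions,
and again obtained Bessel-function tails. Braun, Ji and Manashov \cite{bjm}
gave the relations with three-particle terms through first order in $z^2$.

In this Letter we solve the equations to all orders in $z^2$ with no
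truncation of the Fock expansion. We then use the hadron spectrum to determine
what the three-particle terms do at large distances. Of the two expectations
of Ref.~\cite{ww}, we confirm the first. We disprove the second under an
analyticity condition on the Isgur-Wise function. As in Refs.~\cite{ww,hqw},
hard radiative corrections are left out, so that the matrix elements are
smooth in $z$. We say at the end which results remain valid with them.

We use the wavefunctions of Ref.~\cite{ww},
\begin{align}
\langle0|\bar q(z)\Gamma h_v(0)|\bar B(v)\rangle
 &=-\frac{if_BM}{2}\,{\rm Tr}\left[\gamma_5\Gamma\M(z)\right],\nonumber\\
\M(z)&=P_+\left\{\tilde\psi_+(t,z^2)
 -\slashed z\,\frac{\tilde\psi_+(t,z^2)-\tilde\psi_-(t,z^2)}{2t}\right\},
\label{def}
\end{align}
with $t=v\cdot z$, $P_+=(1+\slashed v)/2$ and $\tilde\psi_\pm(0,0)=1$.
Straight gauge links between the fields are understood, and the field
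operators are ordered along the link. For $z^+=0$,
\begin{equation}
\tilde\psi_\pm(t,-\zT^2)=\int d\omega\,e^{-i\omega t}\psi_\pm(\omega,-\zT^2)
=\int d\omega\,d^2k_T\,e^{-i\omega t+i\kT\cdot\zT}\psi_\pm(\omega,\kT).
\label{ft}
\end{equation}
The three-particle matrix element contains four functions of $(t,u,z^2)$
\cite{kkqt,hqw}:\footnote{There are six covariants
$P_+\{v_\mu,z_\mu,\gamma_\mu\}\{1,\slashed z\}$, and $z^\mu\G_\mu=0$ removes
two. In the notation of Ref.~\cite{hqw}, $\tilde X_A=tX$ and $\tilde Y_A=tY$.}
\begin{align}
&\langle0|\bar q(z)\,gG_{\mu\nu}(uz)z^\nu\,\Gamma h_v(0)|\bar B(v)\rangle
 =\frac{f_BM}{2}\,{\rm Tr}\left[\gamma_5\Gamma\G_\mu\right],\label{three}\\
&\G_\mu=P_+\big\{(v_\mu\slashed z-t\gamma_\mu)(\Psi_A-\Psi_V)
 -i\sigma_{\mu\nu}z^\nu\Psi_V-(tz_\mu-z^2v_\mu)X
 +(z_\mu\slashed z-z^2\gamma_\mu)Y\big\}.\nonumber
\end{align}
The exact operator identities, Eqs.~(3) and (4) of Ref.~\cite{kkqt},
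supplemented by a light-quark mass $0\le m<\Lb$ (cf.\ Ref.~\cite{bf}), read
\begin{equation}
(v\cdot\partial+i\Lb)\M=\int_0^1du\,\bar u\,v^\mu\G_\mu,\qquad
\partial_\mu\M\gamma^\mu+im\M=-\int_0^1du\,u\,\G_\mu\gamma^\mu,
\label{eom}
\end{equation}
where $\bar u=1-u$ and $\partial_\mu=\partial/\partial z^\mu$. All higher Fock
states enter through $\G_\mu$.

These equations become simple in terms of the rest-frame distance
$r=\sqrt{t^2-z^2}$ and the functions $U$, $L$ defined by
\begin{equation}
\tilde\psi_\pm=U\pm tL,\qquad \M=P_+(U-\zeta L),\qquad
\zeta=\slashed z-t\slashed v .
\label{UL}
\end{equation}
Let a dot denote $\partial/\partial t$ at fixed $r$, and a prime
$\partial/\partial r$ at fixed $t$. Using $\zeta^2=-r^2$ and
$\zeta\slashed v=-\slashed v\zeta$, and comparing the coefficients of $P_+$
and $P_+\zeta$ in Eq.~(\ref{eom}), we get
\begin{align}
\dot U+i\Lb U&=H_1\equiv r^2\int_0^1du\,\bar u\,(Y-X),\label{h1}\\
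\dot L+i\Lb L&=H_2\equiv-\int_0^1du\,\bar u\,(\Psi_A+tY),\label{h2}\\
\dot U+imU-3L-rL'&=Q_1\equiv\int_0^1du\,u\,(3t\Psi_A+r^2X+3z^2Y),\label{q1}\\
\dot L-imL-U'/r&=Q_2\equiv\int_0^1du\,u\,(\Psi_A+2\Psi_V+tX).\label{q2}
\end{align}
For $m=0$ this system is equivalent to Eqs.~(3)--(6) of Ref.~\cite{hqw}.

Subtraction removes the time derivatives. With $S_i=H_i-Q_i$,
\begin{equation}
rL'+3L+i(\Lb-m)U=S_1,\qquad U'/r+i(\Lb+m)L=S_2 .
\label{radial}
\end{equation}
These are ordinary differential equations at each $t$. Their initial value is
known, because $H_1$ vanishes at $r=0$ and Eq.~(\ref{h1}) then gives
$U|_{r=0}=e^{-i\Lb t}$. Put $p=\sqrt{\Lb^2-m^2}$ and $c=p/(\Lb+m)$, and write,
with the spherical Bessel functions $j_l$ and $y_l$,
\begin{equation}
\tilde\psi_\pm=\alpha(t,r)\left[j_0(pr)\mp\frac{ict}{r}\,j_1(pr)\right]
+\beta(t,r)\left[y_0(pr)\mp\frac{ict}{r}\,y_1(pr)\right].
\label{sol}
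\end{equation}
Eqs.~(\ref{radial}) become $\alpha'j_0+\beta'y_0=rS_2$ and
$\alpha'j_1+\beta'y_1=iS_1/c$. Regularity requires $\beta(t,0)=0$. Since
$j_1y_0-j_0y_1=1/(pr)^2$, we obtain
\begin{align}
\alpha(t,r)&=e^{-i\Lb t}+p^2\int_0^rd\rho\,\rho^2
 \left[\frac ic\,y_0(p\rho)S_1(t,\rho)-\rho\,y_1(p\rho)S_2(t,\rho)\right],
 \label{alpha}\\
\beta(t,r)&=-p^2\int_0^rd\rho\,\rho^2
 \left[\frac ic\,j_0(p\rho)S_1(t,\rho)-\rho\,j_1(p\rho)S_2(t,\rho)\right].
 \label{beta}
\end{align}
Eqs.~(\ref{sol})--(\ref{beta}) are the exact solution for all $t$ and $z^2$.
The term $e^{-i\Lb t}$ gives the WW part and the integrals give the gluonic
part.

The remaining content of the equations of motion concerns the three-particle
functions alone. Taking the time derivative of Eqs.~(\ref{q1}), (\ref{q2}) and
using Eqs.~(\ref{h1}), (\ref{h2}), we find
\begin{equation}
\dot Q_1+i\Lb Q_1=\dot H_1+imH_1-3H_2-rH_2',\qquad
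\dot Q_2+i\Lb Q_2=\dot H_2-imH_2-H_1'/r .
\label{compat}
\end{equation}
There are no further conditions. Indeed, suppose that Eq.~(\ref{compat}) holds
and define $U,L$ by Eqs.~(\ref{sol})--(\ref{beta}). Then
$(\dot U+i\Lb U-H_1,\ \dot L+i\Lb L-H_2)$ is a regular solution of the
homogeneous system (\ref{radial}) whose first component vanishes at $r=0$. It
is therefore zero, and Eqs.~(\ref{h1})--(\ref{q2}) all follow.

As a check, we insert the local values $\Psi_A=\lambda_E^2/3$ and
$\Psi_V=\lambda_H^2/3$ \cite{gn,kkqt}. Then $S_1\simeq-\lambda_E^2t/2$ and
$S_2\simeq-(\lambda_E^2+\lambda_H^2)/3$, and the second order in $z$ gives
$\langle\kT^2\rangle=\frac23(\Lb^2-m^2+\lambda_E^2+\lambda_H^2)$. For $m=0$
this agrees with Ref.~\cite{ww}, and we also recover
$\langle\omega^2\rangle_+=2\Lb^2+\frac23\lambda_E^2+\frac13\lambda_H^2$ and
$\langle\omega^2\rangle_-=\frac23\Lb^2+\frac13\lambda_H^2$ \cite{gn}.

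In momentum space the solution is algebraic. We return to the variables
$(t,z^2)$, with $\partial_t$ now taken at fixed $z^2$, and form the
combinations (\ref{q2}), $(\ref{q2})-2\times(\ref{h2})$ and
$(\ref{q1})-t\times(\ref{q2})$:
\begin{align}
(\partial_t-im)L+2\partial_{z^2}\tilde\psi_+&=Q_2,\nonumber\\
-(\partial_t+2i\Lb+im)L+2\partial_{z^2}\tilde\psi_-&=Q_2-2H_2,\label{comb}\\
\partial_t\tilde\psi_-+im\tilde\psi_+-2(1+z^2\partial_{z^2})L&=Q_1-tQ_2.
\nonumber
\end{align}
Let $[F]$ denote the $(\omega,\kT)$ transform of $F$ as in Eq.~(\ref{ft}), and
let $\partial_T=\partial/\partial\kT^2$. Then
$\partial_T[\partial_{z^2}F]=-[F]/4$ and
$[(1+z^2\partial_{z^2})F]=-\kT^2\partial_T[F]$. We set
$\chi=-2i\partial_T[L]$ and introduce the three-particle quantities
\[
\sigma_+=2\partial_T[Q_2],\qquad \sigma_-=2\partial_T[Q_2-2H_2],\qquad
\sigma_0=i[Q_1-tQ_2].
\]
The first two of Eqs.~(\ref{comb}) give $\psi_\pm$ in terms of $\chi$, and the
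third reads $\omega\psi_--m\psi_+-\kT^2\chi=\sigma_0$. Hence
\begin{align}
&\psi_+(\omega,\kT)=(\omega+m)\chi-\sigma_+,\qquad
\psi_-(\omega,\kT)=(2\Lb-\omega+m)\chi-\sigma_-,\label{mom1}\\
&D\,\chi=\sigma_0+\omega\sigma_--m\sigma_+,\qquad
D\equiv\omega(2\Lb-\omega)-\kT^2-m^2 .\label{mom2}
\end{align}
For $D\ne0$ the wavefunctions are thus obtained by a division. Terms
concentrated on $D=0$ are fixed by Eqs.~(\ref{sol})--(\ref{beta}). The WW part
is such a term, $\chi=\delta(D)/[2\pi p(\Lb+m)]$, and for $m=0$ it is the
result of Ref.~\cite{ww}.

Whether the $1/r$ tail in Eq.~(\ref{sol}) survives depends on $\alpha$ and
$\beta$ at large $r$. To go further we use two standard properties of the
theory.

(i) The light degrees of freedom in the field of a static quark (the
``cloud'') have a complete set of hadronic states. In the flavor channel of
$\bar q$, the lowest energy is $\Lb_0=\Lb$ and the others obey
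$\Lb_n\ge\Lb+\Delta$ with $\Delta>0$. For the non-strange mesons
$\Delta=m_\pi$.

(ii) The spectral condition holds:
\begin{equation}
\M(z)=\int d^4k\,e^{-ik\cdot z}\,\Phi(k),
\label{Phi}
\end{equation}
where $\Phi$ is a tempered distribution supported in the closed forward
cone.\footnote{This property gives the usual support $\omega\ge0$. On expanding
the link, each term is a Wightman function whose successive coordinate
differences are positive multiples of $z$. Thus $k$ is a positive combination
of momenta of intermediate states.}

By (ii), $\M$ is analytic for ${\rm Im}\,(t\pm r)<0$, and it is bounded there
by powers of $|z|$ and of the inverse distance to the boundary. Put $b=|\zT|$
and $t=-ibw$, with $w=\cosh\eta$. Then $t\pm r=-ibe^{\pm\eta}$, so the domain
includes $|{\rm Im}\,\eta|<\pi/2$, which is the half-plane ${\rm Re}\,w>0$.
There
\begin{equation}
\hat\psi_\pm(w,b)\equiv\tilde\psi_\pm(-ibw,-b^2)
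=\int_0^\infty d\omega\,e^{-\omega bw}\,\psi_\pm(\omega,-b^2).
\label{laplace}
\end{equation}
The values for real $w\ge1$ determine $\psi_\pm$ uniquely. They correspond to
$z=-ibv'$, where $v'$ is a four-velocity with $v\cdot v'=w$.

A link along $v'$ is the propagator of a second static quark
\cite{gervais}.\footnote{This device has been used for the nonlocal quark
condensate \cite{shuryak}, for inclusive heavy-meson decays \cite{gk}, and by
Ji, Liu and Su \cite{jls} to derive tails $e^{-\Lb|z|}$ for equal-time parton
correlators, including meson quasi-distribution amplitudes. The exponent found
below agrees with theirs.} The operator in Eq.~(\ref{def}) therefore changes the
velocity of the source from $v$ to $v'$, lets the cloud propagate for a proper
time $-ib$, and annihilates it. We write $P_+=\sum_su_s(v)\bar u_s(v)$ and let
$|v,s\rangle$ be the ground-state cloud paired with the heavy spinor $u_s(v)$.
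Eq.~(\ref{def}) then says that
$\langle0|\bar q(z)\gamma_5|v,s\rangle=F_0\,\bar u_s(v)\M(z)$, with
$F_0\propto f_B\sqrt M$.

We insert the states $|n,v',s'\rangle$, each with the factor $e^{-\Lb_nb}$.
Only clouds of spin $1/2$ couple to the local field $\bar q$. For the two
parities, covariance gives
\begin{align*}
\tfrac12^-:\quad&\langle n,v',s'|v,s\rangle=\xi_n(w)\,\bar u_s(v)u_{s'}(v'),&
&\langle0|\bar q\gamma_5|n,v',s'\rangle=F_n\bar u_{s'}(v'),\\
\tfrac12^+:\quad&\langle n,v',s'|v,s\rangle
 =2\tau_n(w)\,\bar u_s(v)\gamma_5u_{s'}(v'),&
&\langle0|\bar q\gamma_5|n,v',s'\rangle=F_n\bar u_{s'}(v')\gamma_5 .
\end{align*}
Here $\xi_n$ and $\tau_n\equiv\tau_{1/2}^{(n)}$ are the Isgur-Wise functions
\cite{iw}, and $\xi_0=\xi$ is the elastic one. The index $n$ includes the
continuum. Summing over $s'$, we obtain
\begin{align}
&\M(-ibv')=P_+\left[\frac{1+\slashed v'}{2}\,\Xi
 +\frac{1-\slashed v'}{2}\,T\right],\label{spec}\\
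&\Xi=\sum_{n\,(1/2^-)}\frac{F_n}{F_0}\,\xi_n(w)\,e^{-\Lb_nb},\qquad
T=2\sum_{n\,(1/2^+)}\frac{F_n}{F_0}\,\tau_n(w)\,e^{-\Lb_nb}.\nonumber
\end{align}
Since $\slashed v'=w\slashed z/t$, comparison with Eq.~(\ref{def}) yields
\begin{equation}
\hat\psi_+=\tfrac12(\Xi+T),\qquad
\hat\psi_-=\tfrac12(\Xi+T)+w\,(\Xi-T).
\label{rep}
\end{equation}
For $b\to0$ this reduces to $\Xi=T=1$, the sum rules of Le Yaouanc, Oliver,
P\`ene and Raynal \cite{lopr}.

Eq.~(\ref{spec}) restricts the support of $\Phi$. We show this by a moment
argument familiar from the theory of the Radon transform \cite{strichartz}. For
$y$ inside the forward cone and a polynomial $P$, let
\[
R_P(y,E)=\int d^4k\,P(k)\,\delta(E-y\cdot k)\,\Phi(k).
\]
This distribution in $E$ is well defined, since the slices of the cone are
compact, and it vanishes for $E<0$. The Laplace transform of $R_1$ is
$\M(-iby)$, which by Eq.~(\ref{spec}) contains only the exponents
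$E=\Lb_n\sqrt{y^2}$. Hence $R_1=0$ in the region $E<\Lb\sqrt{y^2}$. Now
\[
\frac{\partial R_{k_\mu P}}{\partial E}=-\frac{\partial R_P}{\partial y^\mu}.
\]
If $R_P$ vanishes in that region, $R_{k_\mu P}$ is independent of $E$ there,
and so vanishes too. By induction every $R_P$ does. Thus, for any smooth $f(E)$
supported in $E<\Lb$, the compactly supported distribution
$f(v'\cdot k)\Phi(k)$ has all its moments zero, and is itself zero. Every $k$
in the cone with $k^2<\Lb^2$ satisfies $v'\cdot k<\Lb$ for some $v'$. We
conclude that
\begin{equation}
\Phi(k)=0\qquad\mbox{for}\quad k^2<\Lb^2 .
\label{gap}
\end{equation}

The WW part of Eq.~(\ref{sol}) has the transform
\[
\Phi^{WW}(k)\propto P_+(\slashed k+m)\,\delta(v\cdot k-\Lb)\,\delta(k^2-m^2),
\]
which lies entirely inside this gap. Therefore \emph{the gluonic part equals
$-\Phi^{WW}$ for $k^2<\Lb^2$, and cancels the WW part exactly}.\footnote{$\Phi$
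is an amplitude and has no definite sign. Eq.~(\ref{gap}) thus does not bound
its moments, and the first moments in $\omega$ keep their WW values.} In fact,
the second of Eqs.~(\ref{eom}) has the form $\Phi\,(\slashed k-m)={\cal S}$,
where ${\cal S}$ is the transform of $iP_+(Q_1+\zeta Q_2)$. By
Eq.~(\ref{gap}), $k^2-m^2$ never vanishes on the support of $\Phi$, so that
\begin{equation}
\Phi(k)={\cal S}(k)\,\frac{\slashed k+m}{k^2-m^2}
\label{nohom}
\end{equation}
with no homogeneous term. The whole two-particle amplitude, including its
normalization, is generated by the three-particle one.

We next determine what replaces the WW tail. The Bjorken sum rule
\cite{bj,iw}, which is Bessel's inequality for the unit vector $|v,s\rangle$,
gives for $w\ge1$
\begin{equation}
\frac{|w+1|}{2}\sum_n|\xi_n(w)|^2+2|w-1|\sum_n|\tau_n(w)|^2\le N,
\qquad N=1 .
\label{bjorken}
\end{equation}
Applying the Cauchy-Schwarz inequality to the excited states in
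Eq.~(\ref{spec}), we find
\begin{equation}
\frac{|w+1|}{2}\left|\Xi-\xi e^{-\Lb b}\right|^2+\frac{|w-1|}{2}\,|T|^2
\le\left(N-\frac{|w+1|}{2}|\xi|^2\right)
\sum_{n\ne0}\left|\frac{F_n}{F_0}\right|^2e^{-2\Lb_nb}.
\label{bound}
\end{equation}
The last sum is the excited-state part of the two-point functions of the
heavy-light currents at Euclidean time $2b$. It is finite for $b>0$, and by (i)
it is $O(e^{-2(\Lb+\Delta)b})$. Thus, as $b\to\infty$ at fixed $w\ge1$,
\begin{align}
\int_0^\infty d\omega\,e^{-\omega bw}\psi_+(\omega,-b^2)
 &=\tfrac12\,\xi(w)\,e^{-\Lb b}+O\big(e^{-(\Lb+\Delta)b}\big),\label{asp}\\
\int_0^\infty d\omega\,e^{-\omega bw}\psi_-(\omega,-b^2)
 &=\left(w+\tfrac12\right)\xi(w)\,e^{-\Lb b}
 +O\big(e^{-(\Lb+\Delta)b}\big).\label{asm}
\end{align}
(To bound $T$ at $w=1$, divide Eq.~(\ref{bound}) by $w-1$ and use the finite
slope of $\xi$.) The leading terms contain only $\Lb$ and the form factor of
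$B\to D^{(*)}\ell\nu$. At $w=1$ the right side of Eq.~(\ref{bound}) vanishes,
and we get a sum rule valid for every $b$,
\begin{equation}
\int_0^\infty d\omega\,e^{-\omega b}
\left[\psi_+(\omega,-b^2)+\psi_-(\omega,-b^2)\right]=2e^{-\Lb b}.
\label{sr}
\end{equation}
This is the initial condition $U|_{r=0}=e^{-i\Lb t}$, obtained here
independently of the equations of motion.

Eqs.~(\ref{asp}) and (\ref{asm}) probe $\omega\sim1/b$. To reach fixed $\omega$
we need one more hypothesis.

(iii) $\xi(w)$ is analytic in a neighborhood of $-1<w\le1$, that is, it has no
anomalous threshold.

This is expected for the non-strange $B$ mesons, since there is no lighter
heavy hadron into which they could dissociate virtually. In models,
confinement removes the anomalous thresholds due to quarks \cite{ov}. We do not
prove (iii), and we use it only to derive Eq.~(\ref{damp}) below.

The clouds carry a unitary representation of the Lorentz group \cite{lor}. In
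the rest frame of $v'$, with the spin quantized along the boost axis, we have
$|v,s\rangle=e^{-i\eta K}|v',s\rangle$ with a self-adjoint generator $K$. Hence
\[
\cosh(\eta/2)\,\xi(\cosh\eta)=\langle v',s|e^{-i\eta K}|v',s\rangle
=\int d\nu(x)\,e^{-i\eta x}
\]
for a probability measure $\nu$. If such a function is analytic at the origin,
its integral converges in a horizontal strip, and the points where the boundary
of the strip meets the imaginary axis are singularities (Ref.~\cite{lukacs},
Theorem 7.1.1). By (iii), the strip contains $|{\rm Im}\,\eta|<\pi$. The vector
$e^{-i\eta K}|v',s\rangle$ is therefore analytic for
$\theta\equiv{\rm Im}\,\eta$ in $(-\pi/2,\pi/2)$, with squared norm
\begin{equation}
N=\int d\nu(x)\,e^{2\theta x}=\cos\theta\;\xi(\cos2\theta).
\label{norm}
\end{equation}
Up to constant phases, its components along the spin-$1/2$ states are
$\cosh(\eta/2)\,\xi_n$ and $2\sinh(\eta/2)\,\tau_n$. So
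Eqs.~(\ref{bjorken}) and (\ref{bound}) hold for all ${\rm Re}\,w>0$ with this
value of $N$. The sums $\Xi$ and $T$ converge uniformly on compact subsets
(near $w=1$ we use the maximum principle for $T$), and Eq.~(\ref{rep}) extends
by analyticity. It follows that Eqs.~(\ref{asp}) and (\ref{asm}) hold uniformly
on compact subsets of ${\rm Re}\,w>0$.

Since $\psi_\pm$ are a priori distributions in $\omega$, we average them around
a given $\omega$ with a Gaussian of variance $\kappa/b$. Here $\kappa>0$ is
arbitrary, and the width goes to zero as $b\to\infty$. For any $\epsilon>0$ the
average equals
\[
\bar\psi_\pm(\omega,b)
=\int\frac{dt}{2\pi}\,e^{i\omega t-\kappa t^2/(2b)}\tilde\psi_\pm(t,-b^2)
=b\int_{\epsilon-i\infty}^{\epsilon+i\infty}\frac{dw}{2\pi i}\,
e^{b(\omega w+\kappa w^2/2)}\,\hat\psi_\pm(w,b).
\]
At $w=\epsilon+ix$ the exponential has modulus
$e^{b(\omega\epsilon+\kappa\epsilon^2/2)}e^{-b\kappa x^2/2}$. On the compact
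segment $\kappa x^2\le2\Lb$ we have $\hat\psi_\pm=O(e^{-\Lb b})$. On the rest
of the line, $\hat\psi_\pm$ is bounded by a polynomial in $b$ and $|x|$ by (ii),
and the Gaussian tail gives $e^{-\Lb b}$ times a power of $b$. Since $\epsilon$
is arbitrary,
\begin{equation}
\limsup_{b\to\infty}\frac1b\ln\left|\bar\psi_\pm(\omega,b)\right|\le-\Lb
\qquad\mbox{for every $\omega$ and every $\kappa>0$}.
\label{damp}
\end{equation}

We can now test the wavefunctions in use. The WW solution with $m=0$ gives
\[
\tfrac12\left(\hat\psi_++\hat\psi_-\right)
=e^{-\Lb bw}\,\frac{\sinh(\Lb b\sqrt{w^2-1})}{\Lb b\sqrt{w^2-1}} .
\]
It obeys the sum rule (\ref{sr}), but for every $w>1$ it falls at the rate
$\Lb(w-\sqrt{w^2-1})$, which is too slow. At $\omega=\Lb$ the phase of its
Bessel function is stationary, so its average $\bar\psi_\pm$ still oscillates
with amplitude $b^{-1/2}$. Eq.~(\ref{damp}) excludes such a tail. Models with a
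fixed Gaussian in $\kT$ err in the opposite direction, since they fall faster
than Eqs.~(\ref{asp}) and (\ref{asm}) allow.

More generally, $\psi_+$ and $\psi_-$ cannot both be products of a function of
$\omega$ and a function of $\kT$. For such a product the transverse factor
cancels in
$h_\pm(w)=\lim_{b\to\infty}\hat\psi_\pm(w,b)/\hat\psi_\pm(1,b)$, and the
longitudinal factor depends only on $bw$. This forces
$h_\pm(w_1w_2)=h_\pm(w_1)h_\pm(w_2)$. But Eqs.~(\ref{asp}) and (\ref{asm}) give
$h_-/h_+=(1+2w)/3$ near $w=1$, which is not multiplicative. The
non-factorization noted in Ref.~\cite{ww} thus holds for the full
wavefunctions. At large $b$, however, the correlation is through the variable
$\omega b$. For example, if $\xi(w)=[2/(1+w)]^2$, the leading terms in
Eqs.~(\ref{asp}) and (\ref{asm}) are the Laplace transforms of
\[
2\omega b^2e^{-(\Lb+\omega)b}\qquad\mbox{and}\qquad
2b\,(2-\omega b)\,e^{-(\Lb+\omega)b}.
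\]

In summary, Eqs.~(\ref{sol})--(\ref{beta}) and (\ref{mom1}), (\ref{mom2}) give
the $B$ meson light-cone wavefunctions with their full transverse dependence,
including all three-particle terms and the light-quark mass. The three-particle
functions remain nonperturbative input, but the hadron spectrum fixes their
effect at large distances. They cancel the WW part, leave the gap (\ref{gap}),
and produce the Isgur-Wise asymptotics (\ref{asp}), (\ref{asm}). With
hypothesis (iii) they also turn the slow damping at fixed $\omega$ into the
exponential law (\ref{damp}). By heavy-quark symmetry the same formulae apply
to the $B^*$, $D$ and $D^*$ mesons in the static limit.

We close with a comment on radiative corrections. For $z^2\ne0$ the operator in
Eq.~(\ref{def}) is renormalized multiplicatively, as the product of the two
currents at the ends of the link \cite{wwxz,zr}. The factor depends only on $w$
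and is the one that renormalizes $F_n\xi_n(w)$ and $F_n\tau_n(w)$.
Eqs.~(\ref{spec})--(\ref{gap}), the sum rule (\ref{sr}) and the leading terms of
Eqs.~(\ref{asp}), (\ref{asm}) for $w\ge1$ rely only on (i) and (ii). They
therefore hold for the renormalized wavefunctions, with $\xi(w)\to\xi(w,\mu)$,
provided the self-energy of the link is subtracted in the scheme that defines
$\Lb$. On the other hand, hard gluons make the light-cone limit singular and the
Bjorken sum divergent. We claim Eqs.~(\ref{sol})--(\ref{mom2}), (\ref{nohom}),
(\ref{bound}) and (\ref{damp}) only with these corrections omitted. All our
results refer to the straight link of Eq.~(\ref{def}), and staple-shaped links
would require a separate analysis.

\end{document}
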